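\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\En}{\mathcal E}
\newcommand{\ep}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\id}{id}

\title{A short proof that the Tutte embedding of the mated-CRT map converges to Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
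\maketitle

\begin{abstract}
We give a short proof of the theorem of Gwynne, Miller and Sheffield that, for every $\gamma\in(0,2)$, the Tutte embedding of the mated-CRT map converges to $\gamma$-Liouville quantum gravity. This includes the convergence of the space-filling path to SLE and the quenched convergence of random walk to Brownian motion. The proof uses no ergodic theorem and no central limit theorem. A telescoping sum of Dirichlet energies, integrated over the logarithm of the cell size, shows that the function $z$ is close to a discrete harmonic function. Conformal covariance then gives the same for every polynomial in $z$, and this identifies the limit of the walk.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview and main results}

A large random planar map, drawn in the plane in a discrete conformal way, is expected to resemble a Liouville quantum gravity (LQG) surface. The first theorem of this kind is due to Gwynne, Miller and Sheffield~\cite{tutte}, who treated mated-CRT maps under the Tutte embedding. Their proof rests on an invariance principle for ergodic scale-free environments, which occupies a separate long paper~\cite{rwre}.

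We prove the same theorem without that invariance principle and without the lemmas of~\cite{tutte}. Our inputs are the mating-of-trees theorems and standard facts about SLE and the Gaussian free field (GFF). They are stated in Section~\ref{sec-prelim}, and none of them concerns random walks on the maps.

\subsubsection{Mated-CRT maps}

Fix $\gamma\in(0,2)$ and put $\kappa=16/\gamma^2$. Consider planar Brownian motion with
\begin{equation}\label{eq-cov}
\operatorname{Var}L_t=\operatorname{Var}R_t=|t|,\qquad \operatorname{Cov}(L_t,R_t)=-\cos(\pi\gamma^2/4)\,|t| .
\end{equation}
Let $Z=(L,R)$ be its excursion of duration one in the positive quadrant from $(0,0)$ to $(1,0)$, as constructed in~\cite{sphere}. For $X\in\{L,R\}$, an \emph{$X$-chord} is a pair of times $s\le t$ with $X_s=X_t=\min_{[s,t]}X$. A \emph{boundary time} is a time $t$ with $L_t=\min_{[t,1]}L$.

The \emph{mated-CRT map} $\G^n$ has vertex set $\frac1n\Z\cap(0,1]$. Write $I_x=[x-1/n,x]$. Consecutive vertices are joined by one edge. Any other two vertices $x,y$ are joined by one edge for each $X\in\{L,R\}$ such that some $X$-chord links $I_x$ to $I_y$. The boundary $\partial\G^n$ is the set of $x$ such that $I_x$ contains a boundary time. This rephrases the definition in~\cite{tutte}. Applied to a two-sided Brownian motion with covariance~\eqref{eq-cov}, the same rule for edges defines the \emph{whole-plane mated-CRT map} on $\frac1n\Z$.

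\subsubsection{Tutte embedding}

Let $\mathbf t$ be uniform on $[0,1]$ and independent of $Z$, and let $\mathbf x^n$ be the vertex with $\mathbf t\in I_{\mathbf x^n}$. List the boundary vertices as $y_1<y_2<\cdots$. Let $\mathfrak p(y_j)$ be the probability that simple random walk on $\G^n$ from $\mathbf x^n$ first meets $\partial\G^n$ in $\{y_1,\dots,y_j\}$. The \emph{Tutte embedding} is the function $\phi^n$ which equals $e^{2\pi i\mathfrak p(y_j)}$ at $y_j$ and is discrete harmonic off $\partial\G^n$.

The excursion $Z$ a.s.\ determines a quantum disk of unit area and unit boundary length, decorated by a space-filling $\mathrm{SLE}_\kappa$ loop $\eta$ (Theorem~\ref{thm-disk}). The loop is parameterized by the $\gamma$-LQG measure $\mu$. We embed this surface in the unit disk $\D$ so that $\eta(0)=1$ and $\eta(\mathbf t)=0$.

\begin{thm}[{\cite[Theorem 1.1]{tutte}}]\label{thm-main}
As $n\to\infty$, we have $\max_x|\phi^n(x)-\eta(x)|\to0$ in probability. Moreover, the following hold in probability.
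\begin{enumerate}
\item The measures $\frac1n\sum_x\delta_{\phi^n(x)}$ converge weakly to $\mu$.
\item The path which visits $\phi^n(x)$ at time $x$ converges uniformly to $\eta$.
\item Consider simple random walk from $\mathbf x^n$, stopped at $\partial\G^n$ and embedded by $\phi^n$. Its conditional law given $(\G^n,\mathbf x^n)$ converges, modulo time parameterization, to the law of Brownian motion from $0$ stopped at $\partial\D$.
\end{enumerate}
\end{thm}

\subsection{From mated-CRT maps to random walk on cells}

Each vertex $x$ corresponds to a \emph{cell} $\eta(I_x)$, and $x\mapsto\eta(x)$ is called the \emph{a priori embedding}. As in~\cite{tutte}, Theorem~\ref{thm-main} follows quickly from a statement about this embedding. Given the environment, let $P^n_x$ be the law of the walk from $x$, stopped at $\partial\G^n$, embedded by $\eta$ and linearly interpolated. Let $P_z$ be the law of Brownian motion from $z$ stopped at $\partial\D$. Both are laws on curves modulo time parameterization.

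\begin{thm}\label{thm-walk}
The maximum over all vertices $x$ of the Prokhorov distance between $P^n_x$ and $P_{\eta(x)}$ tends to $0$ in probability.
\end{thm}

\subsection{Outline of the proof}

We begin with the cells of a whole-plane GFF. There are two main steps.

\emph{Scale invariance makes $z$ almost harmonic} (Section~\ref{sec-identity}). Replace the embedding by its discrete harmonic extension, first in the four quarters of a square $S$ and then in all of $S$. Let $\Delta(S)$ be the Dirichlet energy saved by the second replacement. These savings telescope over dyadic squares. On the other hand, after integration against $d\ep/\ep$, where $\ep$ is the mass of a cell, every dyadic generation contributes equally. Comparing the two facts gives $\int_0\Delta(S)\,d\ep/\ep<\infty$. So harmonic replacement in a large square differs little from harmonic replacement in small squares, and the latter hardly moves any vertex.

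\emph{Conformal covariance makes every polynomial almost harmonic} (Section~\ref{sec-poly}). The image of the cells under a conformal map $f$ is locally absolutely continuous with respect to the original cells. The first step, applied to the image, says that $f$ is almost harmonic. We take $f(z)=z+z^k/k$.

By optional stopping, the exit distribution of the walk from a disk then has asymptotically the moments of the uniform distribution. This gives convergence to Brownian motion, which we carry over to the quantum disk in Section~\ref{sec-walk}. The only estimate needed is a first moment bound, proved in Section~\ref{sec-moment}.

We never have to show that an effective conductance exists or is deterministic. This removes the ergodic theorems, the infinite-volume corrector and the martingale central limit theorem used in~\cite{rwre}. It also removes, from~\cite{tutte}, the $0$-quantum cone and its ergodicity, the bound on the outer degree, and the equidistribution of index shifts.

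\subsection{Related works}

To our knowledge, \cite{tutte,rwre} give the only earlier proof of Theorem~\ref{thm-main}. Berestycki and Gwynne~\cite{bg} build on it to obtain convergence to Liouville Brownian motion. Holden~\cite{holden} recently proved the analogous theorem for tree-weighted maps, using a generalization of~\cite{rwre}; see~\cite{hy} for other embeddings of those maps. The preprints~\cite{oai} concern random walk on FK--Ising and tree-weighted maps. We do not use them and have not compared their methods with ours.

Several of our tools are borrowed. Harmonic replacement in dyadic squares, the orthogonality of its increments, and the passage from energy bounds to pointwise bounds along lines all appear in~\cite[Section 2]{rwre}. Subadditive energies in homogenization go back to Dal Maso and Modica~\cite{dm}, and Armstrong and Smart~\cite{as} use the defect of additivity to control minimizers. Section~\ref{sec-moment} writes a sum over cells as a Lebesgue integral, as in~\cite{rwre}. Like~\cite[Section 4]{tutte}, it uses the ball-filling estimate of~\cite{ghm} and counts neighbors by the mass of a ball. The idea of reaching the boundary by placing a surface inside a quantum cone is also from~\cite{tutte}, as is the deduction in Section~\ref{sec-tutte}. What we believe to be new is the replacement of ergodic theory by the two steps above.

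\section{Preliminaries}\label{sec-prelim}

\subsection{Basic definitions}

We write $B_r(z)$ for an open disk and $B_r=B_r(0)$. The letter $C$ denotes finite constants which may change from line to line. Conformal maps are injective. The distance between two curves \emph{modulo time parameterization} is the infimum of their uniform distance over increasing reparameterizations. Constant curves are allowed.

Edges are always counted with multiplicity. For complex functions on the vertices of a graph, put
\[
\En(f,g)=\operatorname{Re}\sum_{e}\nabla f(e)\,\ol{\nabla g(e)},\qquad \En(f)=\En(f,f),
\]
where $\nabla f(e)$ is the increment of $f$ along $e$, for a fixed orientation of each edge.

\subsection{Space-filling SLE}

We use three facts about whole-plane space-filling $\mathrm{SLE}_\kappa$ from $\infty$ to $\infty$~\cite{ig4,dms}. We always take it to be at $0$ at time $0$.

\begin{itemize}
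\item[(S1)] The curve is continuous, covers $\C$, tends to $\infty$ in both time directions, and covers an open set in each non-trivial time interval. Each fixed point is a.s.\ hit exactly once. Modulo parameterization, its law is invariant under translation, scaling, rotation and time reversal.

\item[(S2)] Run the curve from time $0$ until it reaches $\partial\D$. The probability that this segment contains no disk of radius $\delta$ is at most $Ce^{-1/(C\delta)}$~\cite[Lemma 3.6]{ghm}.

\item[(S3)] The curve is built from a whole-plane GFF $h^{\rm IG}$ modulo $2\pi\chi$, where $\chi=2/\gamma-\gamma/2$. Let $U\ni0$ be a Jordan domain. The curve from time $0$ until it leaves $U$, with its left and right sides, is a function of the field in any neighborhood of $\ol U$; see~\cite[Lemma 2.4]{harmonic}. This function commutes with conformal maps $f$ fixing $0$, if the field is transformed to $h^{\rm IG}\circ f^{-1}-\chi\arg(f^{-1})'$.
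\end{itemize}

To recall why (S3) holds, note that flow lines are locally determined by the field and obey this transformation rule~\cite{ig4}. The segment of the curve between two given points is the region enclosed by their flow lines of angles $\pm\pi/2$, run until they merge in pairs. The side on which they merge tells which point comes first. This description is local and conformally invariant.

\subsection{Liouville quantum gravity}

Let $Q=2/\gamma+\gamma/2$. For a field $h$, let $\mu_h$ be its $\gamma$-LQG measure and $h_r(z)$ its average on $\partial B_r(z)$.

\begin{itemize}
\item[(L1)] The measure $\mu_h$ is locally determined by $h$, has no atoms, and charges every open set. For constants $c$ we have $\mu_{h+c}=e^{\gamma c}\mu_h$. For conformal $f$, the measure $f_*\mu_h$ is the LQG measure of $h\circ f^{-1}+Q\log|(f^{-1})'|$~\cite{ds}.

\item[(L2)] Let $h$ be a whole-plane GFF with $h_R(0)=0$. The law of $h^{z,r}:=h(z+r\,\cdot)-h_r(z)$ does not depend on $(z,r)$, and by (L1),
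\begin{equation}\label{eq-scale}
\mu_h(z+rA)=r^{\gamma Q}e^{\gamma h_r(z)}\mu_{h^{z,r}}(A).
\end{equation}
Suppose $B_r(z)\subset B_R$. Then $h_r(z)$ is a centered Gaussian of variance $\log(R/r)$, independent of $h^{z,r}|_\D$, and it evolves as a standard Brownian motion in the variable $\log(1/r)$~\cite{ds}. The mass $\mu_{h^{z,r}}(\D)$ has finite moments of all orders in $(-\infty,4/\gamma^2)$~\cite[Theorems 2.11 and 2.12]{rv}.

\item[(L3)] Call a field on a bounded domain $U$ a \emph{GFF on $U$} if it is a zero-boundary GFF plus an independent random harmonic function. This class is preserved by conformal maps, by restriction to subdomains, and by adding deterministic harmonic functions. It contains the field of (L2) if $U\subset B_R$, and it contains $h^{\rm IG}$ modulo $2\pi\chi$. Any two GFFs on $U$ have mutually absolutely continuous laws on each open set compactly contained in $U$. This follows from the Cameron--Martin theorem; see~\cite[Proposition 3.4]{ig1}.

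\item[(L4)] Let $h^\gamma$ be the circle average embedding of the $\gamma$-quantum cone. On $\D$ it has the law of a whole-plane GFF with zero average on $\partial\D$, plus $-\gamma\log|\cdot|$. For each constant $c$, the surface $(\C,h^\gamma+c,0,\infty)$ is again a $\gamma$-quantum cone~\cite[Definition 4.10 and Proposition 4.13]{dms}.
\end{itemize}

\subsection{Structure graphs}\label{sec-structure}

Let $\omega:\R\to\C$ be a whole-plane space-filling SLE parameterized by an LQG measure, so that $\omega([s,t])$ has mass $t-s$. Images of non-overlapping intervals then intersect in a set of mass zero.

For $\ep>0$ and a \emph{phase} $\theta\in[0,1)$, the \emph{structure graph} $\G^{\ep,\theta}$ has vertex set $\ep(\Z+\theta)$ and cells $H_x=\omega([x-\ep,x])$. Distinct vertices are adjacent if the intersection of their cells contains a non-trivial connected set. The edge is doubled if the vertices are not consecutive and the cells share both a left and a right boundary arc. Each bounded set meets finitely many cells, and their diameters tend to $0$ as $\ep\to0$, uniformly in $\theta$.

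\begin{lem}\label{lem-conn}
The cells which meet a connected set $A$ span a connected subgraph.
\end{lem}
\begin{proof}
Suppose they split into two non-empty classes with no edge between them. The unions of the two classes are closed and cover $A$, so they share a point $z\in A$. Choose a disk $B$ around $z$ which meets only cells containing $z$. Let $F_1,F_2$ be the unions of these cells in the two classes.

The set $F_1\cap F_2$ is a finite union of totally disconnected compact sets. It therefore has topological dimension zero and does not disconnect $B$~\cite[Chapters II and IV]{hw}. But $B\setminus(F_1\cap F_2)$ is the disjoint union of the open sets $B\setminus F_1$ and $B\setminus F_2$. Both are non-empty, since each $F_i\cap B$ has positive mass while $F_1\cap F_2$ has none. This is a contradiction.
\end{proof}

For a bounded open set $U$, let $V(U)=\{x:H_x\subset U\}$, and let $E(U)$ be the set of edges with an endpoint in $V(U)$. Both cells of such an edge meet $U$. Hence disjoint open sets $U$ have disjoint edge sets $E(U)$. For an edge $e$, let $d_e$ be the larger of the diameters of its two cells.

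We measure how far a bounded function $f:U\to\C$ is from being discrete harmonic by
\begin{equation}\label{eq-norm}
\|f\|^{\ep,\theta}_U=\inf_g\ \sup\big\{|g(x)-f(z)| : x\text{ a vertex},\ z\in H_x\cap U\big\},
\end{equation}
where $g$ ranges over functions which are discrete harmonic on $V(U)$. This is a seminorm in $f$, and it increases with $U$.

It is also local. If $U\subset\omega([s,t])$, then $\omega^{-1}(U)\subset[s,t]$, because overlaps have mass zero. So~\eqref{eq-norm} is determined by the segment $\omega(s+\cdot)|_{[0,t-s]}$, with its left and right sides, and by the position of the grid relative to $s$. It does not change if we apply a conformal map $F$ to the segment and to $U$, and replace $f$ by $f\circ F^{-1}$.

\subsection{Mating of trees and the a priori embedding}

Parameterize an independent space-filling SLE $\wh\omega$ by the measure of a $\gamma$-quantum cone, and set $\zeta=\wh\omega/\wh\omega(1)$. The law of $\zeta$ does not depend on how the cone is embedded. We scale quantum length by a constant so that the variances below are those of~\eqref{eq-cov}.

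\begin{thm}[{\cite[Theorems 1.9 and 1.11, Section 8]{dms}, \cite{ghms}}]\label{thm-cone}
\leavevmode
\begin{enumerate}
\item For each $s\in\R$, the curve $\zeta^s(t)=\dfrac{\zeta(s+t)-\zeta(s)}{\zeta(s+1)-\zeta(s)}$ has the law of $\zeta$.
\item The boundary length process $Z'$ of $\zeta$ is a two-sided Brownian motion with covariance~\eqref{eq-cov}, and it a.s.\ determines $\zeta$.
\item Almost surely, $\zeta(s)=\zeta(t)$ for every chord $(s,t)$ of $Z'$, and the structure graph $\G^{1/n,0}$ of $\zeta$ is the whole-plane mated-CRT map of $Z'$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{ag}]\label{thm-disk}
Take a quantum disk of unit area and unit boundary length, embedded in $\D$ with a marked boundary point at $1$. Let $\eta$ be an independent space-filling $\mathrm{SLE}_\kappa$ loop based at $1$, parameterized by quantum area.
\begin{enumerate}
\item The boundary length process has the law of $Z$, and it a.s.\ determines the decorated surface.
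\item We have $\eta(s)=\eta(t)$ if and only if a finite chain of chords links $s$ to $t$. There is an increasing homeomorphism $\vartheta$ of $[0,1]$ such that $\eta(t)=e^{2\pi i\vartheta(L_t)}$ at all boundary times.
\item For $a\in(0,1/2)$, the decorated surface traced during $[a,1-a]$ is a.s.\ determined by the increments of $Z$ on that interval, by the same measurable rule as for the quantum cone.
\end{enumerate}
\end{thm}

Parts 1 and 2 are~\cite[Theorem 1.1]{ag} and the topological description which accompanies it. Part 3 is the local form in which the determinacy is proved there; see~\cite[Lemma 2.17 and the end of the proof of Theorem 1.1]{ag}. Our conventions are those of~\cite{tutte} and~\cite[Section 1.2]{bg}. In particular, we condition on the total area, and we run the excursion in the direction opposite to~\cite{ag}. We name the two sides of the curve so that $\partial\D$ is traced counterclockwise.

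\section{Proofs of main results}

We now prove Theorems~\ref{thm-main} and~\ref{thm-walk}, leaving only Proposition~\ref{prop-moment} for Section~\ref{sec-moment}.

\subsection{The identity is almost discrete harmonic}\label{sec-identity}

Let $h^0$ be a whole-plane GFF with $h^0_{10}(0)=0$, and let $h=h^0+\xi$ with $\xi$ an independent standard Gaussian. Let $\omega$ be an independent space-filling SLE parameterized by $\mu_h$. Both halves of $\omega$ have infinite mass, as one sees by letting $r\to\infty$ in~\eqref{eq-scale}. We work with the structure graphs of $\omega$ and usually drop $(\ep,\theta)$ from the notation. Put $S_0=(-1,1)^2$ and
\[
\Sigma_k=\sum_{e\in E(S_0)}d_e^2\,\one\{2^{1-k}<d_e\le2^{2-k}\},\qquad k\ge1 .
\]

\begin{prop}\label{prop-moment}
There is a constant $C=C(\gamma)$ such that
\begin{align}
\E\int_0^\infty\!\!\int_0^1\Sigma_k\,d\theta\,\frac{d\ep}\ep&\le C\quad\text{for every }k\ge1,\label{eq-mom1}\\
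\E\sum_{k\ge1}\Sigma_k&\le C\quad\text{for every }(\ep,\theta).\label{eq-mom2}
\end{align}
\end{prop}

Let $\mathcal D_j$ be the set of the $4^j$ open dyadic subsquares of $S_0$ of side $2^{1-j}$. For a dyadic square $S$, let $\psi_S$ be the function supported on $V(S)$ such that $x\mapsto\omega(x)-\psi_S(x)$ is discrete harmonic on $V(S)$. Equivalently,
\begin{equation}\label{eq-proj}
\En(\psi_S,g)=\En(\omega,g)\quad\text{for every $g$ supported on $V(S)$}.
\end{equation}
Take $g=\psi_S$. Since $|\nabla\omega(e)|\le2d_e$, the Cauchy--Schwarz inequality gives $\En(\psi_S)\le4\sum_{e\in E(S)}d_e^2$.

Now let $S_1,\dots,S_m$ be disjoint dyadic subsquares of $S$. The functions $\psi_{S_i}$ are orthogonal, since the sets $E(S_i)$ are disjoint. By~\eqref{eq-proj}, $\En(\psi_S,\psi_{S_i})=\En(\psi_{S_i})$. Therefore
\begin{equation}\label{eq-pyth}
\En\Big(\psi_S-\sum_i\psi_{S_i}\Big)=\En(\psi_S)-\sum_i\En(\psi_{S_i}).
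\end{equation}
Let $\Delta(S)\ge0$ be this quantity when the $S_i$ are the four children of $S$. Summing over all dyadic $S'\subset S$ and telescoping, we get
\begin{equation}\label{eq-tele}
\sum_{S'\subset S}\Delta(S')\le\En(\psi_S)\le4\sum_{e\in E(S)}d_e^2 .
\end{equation}

\begin{lem}\label{lem-defect}
Let $\ep=1/n$, and let $\theta$ be uniform and independent of $(h,\omega)$. For each dyadic square $S$, we have $\Delta(S)\to0$ in probability.
\end{lem}
\begin{proof}
We first let $(\ep,\theta)$ vary. Fix an integer $J\ge1$. Call a square $S$ of side $\ell$ \emph{regular} if $2^{-J}\ell<d_e\le\ell$ for all $e\in E(S)$, and set
\[
I_J(S)=\int_0^\infty\!\!\int_0^1\Delta(S)\,\one\{S\text{ is regular}\}\,d\theta\,\frac{d\ep}\ep .
\]
The measure $d\theta\,d\ep/\ep$ on grids is invariant under increasing affine changes of time. So $I_J(S)$ depends only on the unparameterized curve and on $h$ modulo additive constants. The joint law of these is invariant under translation and scaling, and $\Delta$ scales like an area. Hence $\E I_J(S)=4^{-j}\,\E I_J(S_0)$ for $S\in\mathcal D_j$.

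For fixed $(\ep,\theta)$, consider the regular squares in $\mathcal D_0\cup\dots\cup\mathcal D_{N-1}$. The maximal ones are disjoint, and their edges satisfy $2^{2-N-J}<d_e\le2$. Applying~\eqref{eq-tele} to each maximal one gives
\[
\sum_{j<N}\sum_{S\in\mathcal D_j}\Delta(S)\,\one\{S\text{ is regular}\}\le4\sum_{k=1}^{N+J}\Sigma_k .
\]
Integrate and take expectations. By~\eqref{eq-mom1}, $N\,\E I_J(S_0)\le4C(N+J)$. Letting $N\to\infty$ gives $\E I_J(S_0)\le4C$ for every $J$.

Now fix $S$ and let $J\to\infty$. The regularity condition increases to the condition that $d_e\le\ell$ on $E(S)$, which holds for all small $\ep$. By monotone convergence, $\int_0^1\Delta(S)\,d\theta$ is a.s.\ integrable against $d\ep/\ep$ near $\ep=0$. The same is true with $h^0$ in place of $h$.

Let $F(u)$ be the value of $\int_0^1(1\wedge\Delta(S))\,d\theta$ for the field $h^0$ and $\ep=e^{-u}$. We have shown that $\int_0^\infty F(u)\,du<\infty$ a.s. A cell of $\mu_h$-mass $1/n$ has $\mu_{h^0}$-mass $e^{-\log n-\gamma\xi}$. So, given $h^0$ and the unparameterized curve, the conditional expectation of $1\wedge\Delta(S)$ in the setting of the lemma is
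\[
\E_\xi\big[F(\log n+\gamma\xi)\big]\le\PP\big[\gamma\xi<-\tfrac12\log n\big]+\gamma^{-1}\int_{\frac12\log n}^\infty F(u)\,du .
\]
This tends to $0$ a.s., and the lemma follows by bounded convergence.
\end{proof}

\begin{prop}\label{prop-identity}
With $\theta$ uniform and independent of $(h,\omega)$, we have $\|\id\|^{1/n,\theta}_{S_0}\to0$ in probability.
\end{prop}
\begin{proof}
Let $\delta_n\to0$ be the largest diameter of a cell which meets $\ol{S_0}$. Since $\|\id\|_{S_0}\le\max|\psi_{S_0}|+\delta_n$, it suffices to bound $\psi_{S_0}$. Fix $j$, and put $\ell=2^{1-j}$ and $g=\psi_{S_0}-\sum_{S\in\mathcal D_j}\psi_S$.

On $V(S)$, the function $\omega-\psi_S$ is an average of points of cells which meet $S$. Thus $|\psi_S|\le2\ell+\delta_n$ for $S\in\mathcal D_j$. These functions have disjoint supports, so
\begin{equation}\label{eq-psi}
|\psi_{S_0}|\le|g|+2\ell+\delta_n .
\end{equation}
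By~\eqref{eq-pyth} and Lemma~\ref{lem-defect}, $\En(g)=\sum_{i<j}\sum_{S\in\mathcal D_i}\Delta(S)\to0$ in probability. By~\eqref{eq-mom2} and since $\delta_n\to0$, the sums $\sum_{e\in E(S_0)}d_e^2$ are tight. Hence
\[
\lambda_n:=\sum_{e\in E(S_0)}|\nabla g(e)|\,d_e\le\En(g)^{1/2}\Big(\sum_{e\in E(S_0)}d_e^2\Big)^{1/2}\longrightarrow0\quad\text{in probability}.
\]

For $y\in(-1,1)$, let $M(y)$ be the maximum of $|g|$ over the cells which meet $[-1,1]+iy$. These cells span a connected graph by Lemma~\ref{lem-conn}, and $g$ vanishes on those which meet $\partial S_0$. So $M(y)$ is at most the sum of $|\nabla g(e)|$ over the edges $e\in E(S_0)$ both of whose cells meet this segment. An edge $e$ is counted for a set of $y$ of measure at most $d_e$. Therefore $\int_{-1}^1M(y)\,dy\le\lambda_n$.

In each of the $2^j$ rows of $\mathcal D_j$, choose a horizontal segment with $M(y)\le\lambda_n/\ell$. Choose vertical segments in the same way. Together they cut $S_0$ into open rectangles $P$ of diameter at most $3\ell$. By~\eqref{eq-psi}, $|\psi_{S_0}|\le\lambda_n/\ell+2\ell+\delta_n$ on every cell which meets some $\partial P$.

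Every other vertex $x\in V(S_0)$ lies in some $V(P)$. There $(\omega-\psi_{S_0})(x)$ is an average of the values of $\omega-\psi_{S_0}$ on cells which meet $\partial P$. It follows that
\[
\max|\psi_{S_0}|\le\lambda_n/\ell+5\ell+2\delta_n .
\]
Let $n\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{Local absolute continuity and polynomials}\label{sec-poly}

A single change of measure takes us from the GFF to the quantum cone and from the identity to all polynomials. We compare just one segment of each curve, so only one phase is involved.

\begin{prop}\label{prop-poly}
For the curve $\zeta$ of Theorem~\ref{thm-cone}, every complex polynomial $p$ and every $R>0$, we have $\|p\|^{1/n,0}_{B_R}\to0$ in probability.
\end{prop}
\begin{proof}
\emph{Step 1: comparing two segments.} Fix $k\ge1$, $c\in\R$ and $r\in(0,1/2)$. Let $f(z)=z+z^k/k$. On $\D$ we have $\operatorname{Re}f'>0$, so $f$ is injective there. Also $|f(z)|\le2|z|$.

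Let $\wh\omega$ be an independent space-filling SLE parameterized by $\mu_{h^\gamma+c}$. Let $T$ be the first positive time at which it hits $\partial B_{1/2}$, and let $T_r$ be the time of its last earlier visit to $\partial B_r$. Put
\[
\wh\beta=f\circ\wh\omega(T_r+\cdot)|_{[0,T-T_r]} .
\]
Let $\beta$ be the corresponding segment of the curve $\omega$ of Section~\ref{sec-identity}. It ends at the first positive time at which $\omega$ hits $f(\partial B_{1/2})$, and it begins at the last earlier visit to $f(\partial B_r)$. We shift its starting time to $0$.

We claim that the law of $\wh\beta$ is absolutely continuous with respect to that of $\beta$. Each is obtained in the same way from two independent objects: an unparameterized curve from $0$ to $f(\partial B_{1/2})$, and a measure on $f(\{r\le|z|\le1/2\})$.

By (S3), the two curves are the same function of the restrictions to $f(B_{3/4})$ of
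\[
h^{\rm IG}\circ f^{-1}-\chi\arg(f^{-1})'\qquad\text{and}\qquad h^{\rm IG},
\]
and both of these are GFFs on $f(\D)$ modulo $2\pi\chi$. By (L1), the two measures are the LQG measures of
\[
(h^\gamma+c)\circ f^{-1}+Q\log|(f^{-1})'|\qquad\text{and}\qquad h,
\]
and by (L4) both of these are GFFs on $f(\{r/2<|z|<1\})$. The claim now follows from (L3).

\emph{Step 2: a uniform phase.} Write $\intr\beta$ for the interior of the range of $\beta$. By the locality noted after~\eqref{eq-norm},
\[
\Theta_n(\beta)=\int_0^1 \big(1\wedge\|\id\|^{1/n,\theta}_{\intr\beta}\big)\,d\theta
\]
is a function of $\beta$ alone. Since $\intr\beta\subset\D\subset S_0$, Proposition~\ref{prop-identity} gives $\Theta_n(\beta)\to0$ in probability. By Step~1, $\Theta_n(\wh\beta)\to0$ in probability as well.

Let $\theta$ be uniform and independent of everything else. Pulling back by $f$, we find that $\|f\|^{1/n,\theta}_{\intr\wh\omega([T_r,T])}\to0$ in probability, for the curve $\wh\omega$. As $r\to0$ we have $T_r\to0$, because $0$ is hit only once. Thus for each $b>1$,
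\[
\one\{T>b\}\,\|f\|^{1/n,\theta}_{\intr\wh\omega([1,b])}\to0\quad\text{in probability}.
\]
The functions $z+z^k/k$ and the constants span the polynomials, so the same holds with any monomial in place of $f$.

Passing from $\wh\omega$ to $\zeta=\wh\omega/\wh\omega(1)$ multiplies the seminorm of $z^k$ by $|\wh\omega(1)|^{-k}$. By (L4), the law of $\zeta$ does not depend on $c$. On the other hand $T$ is proportional to $e^{\gamma c}$, so $\PP[T>b]\to1$ as $c\to\infty$. Hence, for the curve $\zeta$,
\begin{equation}\label{eq-random-phase}
\|z^k\|^{1/n,\theta}_{\intr\zeta([1,b])}\to0\quad\text{in probability, for all $k\ge0$ and $b>1$}.
\end{equation}

\emph{Step 3: removing the phase.} Fix an integer $N\ge1$ and let $s=N+1+\theta/n$. By Theorem~\ref{thm-cone}, the curve $\zeta^s$ has the law of $\zeta$. We have $\zeta^s=A_n\circ\zeta(s+\cdot)$, where $A_n$ is a complex affine map whose coefficients converge a.s. The cells of $\zeta^s$ with phase $0$ are the images under $A_n$ of the cells of $\zeta$ with phase $\theta$. Therefore
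\[
\|p\|^{1/n,0}_{\intr\zeta^s([-N,N])}\le\|p\circ A_n\|^{1/n,\theta}_{\intr\zeta([1,2N+2])},
\]
where the left side refers to $\zeta^s$ and the right side to $\zeta$. Expand $p\circ A_n$ into monomials. By~\eqref{eq-random-phase}, the right side tends to $0$ in probability. So $\|p\|^{1/n,0}_{\intr\zeta([-N,N])}\to0$ in probability. Finally, $B_R\subset\zeta([-N,N])$ with probability tending to $1$ as $N\to\infty$.
\end{proof}

\subsection{Random walk converges to Brownian motion}\label{sec-walk}

By Proposition~\ref{prop-poly} and a diagonal argument, every sequence of $n$'s has a subsequence along which, almost surely,
\begin{equation}\label{eq-as}
\|p\|^{1/n,0}_{B_R}\to0\quad\text{for all polynomials $p$ and all $R>0$}.
\end{equation}
From here on the environment can be treated as deterministic.

\begin{lem}\label{lem-plane}
Fix a realization of $\zeta$ and a sequence of $n$'s for which~\eqref{eq-as} holds. Let $x_n$ be vertices with $\zeta(x_n)\to z$. Let $W^n$ be the walk on $\G^{1/n,0}$ from $x_n$, embedded by $\zeta$ and linearly interpolated. Then the $W^n$ can be reparameterized and coupled with a Brownian motion $B$ from $z$ so that $W^n\to B$ locally uniformly, in probability.
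\end{lem}
\begin{proof}
Fix $\rho>0$. Let $w^n_0=\zeta(x_n)$, and let $w^n_{i+1}$ be the position of the walk at the first subsequent step at which it is at distance at least $\rho$ from $w_i^n$. Define points $w_i=B(T_i)$ in the same way for Brownian motion.

Apply optional stopping to the discrete harmonic functions given by~\eqref{eq-as}. This shows that $\E[(w_1^n-z)^k]\to0$ for each $k\ge1$. Every subsequential limit of the law of $w_1^n$ is carried by $\partial B_\rho(z)$, and its non-trivial Fourier coefficients vanish. So $w^n_1$ converges in law to a uniform point of this circle.

This holds for every convergent sequence of starting points. By the strong Markov property and induction, $(w^n_0,\dots,w^n_m)\to(w_0,\dots,w_m)$ in law for every $m$. Couple the two processes so that these vectors converge in probability, and parameterize $W^n$ so that it reaches $w_i^n$ at time $T_i$. During $[T_i,T_{i+1}]$, the two paths stay within $\rho+o(1)$ of $w_i^n$ and $w_i$, respectively. Hence $\sup_{[0,T_m]}|W^n-B|\le3\rho$ with probability tending to $1$. To conclude, let $\rho\to0$ and $m\rho^2\to\infty$ sufficiently slowly with $n$.
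\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-walk}]
\emph{Step 1: coupling with the cone.} For each rational $a\in(0,1/2)$, let $Z'$ have the increments of $Z$ on $[a,1-a]$ and independent Brownian increments elsewhere. The pair $(Z_a,Z_{1-a})$ has a density. Given this pair, $Z|_{[a,1-a]}$ is a Brownian bridge conditioned on an event of positive probability. So the law of $Z'$ is absolutely continuous with respect to that of two-sided Brownian motion. Hence $Z'$ determines a curve $\zeta$, for which Proposition~\ref{prop-poly} and part~3 of Theorem~\ref{thm-cone} remain true.

Given any sequence of $n$'s, pass to a subsequence along which~\eqref{eq-as} holds a.s.\ for every rational $a$, and fix a realization of the environment. The law $P_z$ is continuous in $z\in\ol\D$. By compactness it therefore suffices to show, along any further subsequence, that
\begin{equation}\label{eq-goal}
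\eta(x_n)\to z\in\ol\D\quad\Longrightarrow\quad P^n_{x_n}\to P_z .
\end{equation}
Assume first that $z\ne1$. Fix $\delta<|z-1|/2$, and put
\[
K=\ol\D\setminus B_{\delta/2}(1),\qquad D=\D\setminus\ol{B_\delta(1)} .
\]
Choose a rational $a$ with $\eta^{-1}(K)\subset(a,1-a)$, and let $\zeta$ be the corresponding curve.

If $\eta(s)=\eta(t)\in K$, then a chain of chords of $Z$ links $s$ to $t$. All the times in the chain lie in $(a,1-a)$, so these are also chords of $Z'$, and $\zeta(s)=\zeta(t)$. Thus $\Psi(\eta(t)):=\zeta(t)$ defines a function on $K$. It is continuous since $\eta^{-1}(K)$ is compact. It is conformal in the interior of $K$ by part~3 of Theorem~\ref{thm-disk}.

Next let $x\notin\partial\G^n$ be a vertex whose cell lies in $K$, and let $s\in I_x$. We claim that $L$ and $R$ each go strictly below their value at time $s$, both in $[a,s]$ and in $[s,1-a]$. Indeed, suppose that $L\ge L_s$ on $[s,1-a]$. Since $s$ is not a boundary time, there is then an $L$-chord $(s,t)$ with $t\ge1-a$. This is impossible, because $\eta(t)=\eta(s)\in K$. The other three cases are the same, using $L_0=R_0=R_1=0$ and $L,R\ge0$. So the chords of $Z$ and of $Z'$ with an end in $I_x$ coincide. Therefore $x$ has the same edges in $\G^n$ as in the structure graph of $\zeta$.

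\emph{Step 2: the stopping times converge.} Let $Y^n$ be a path of law $P^n_{x_n}$, multiplied by $1-1/n$ so that it stays in $\D$. Let $\sigma_n$ be the first time at which it ends or leaves $D$. For large $n$, Step~1 lets us couple it with the walk $W^n$ of Lemma~\ref{lem-plane} so that they take the same steps up to time $\sigma_n$. By uniform continuity of $\Psi$,
\begin{equation}\label{eq-close}
\sup_{t\le\sigma_n}|W^n_t-\Psi(Y^n_t)|\to0 .
\end{equation}
Apply the time change of Lemma~\ref{lem-plane} to both paths. After passing to a subsequence, we may assume that a.s.\ $W^n\to B$ locally uniformly, where $B$ starts from $\Psi(z)$. The domain $\Psi(D)$ is bounded and simply connected, with boundary $\Psi(\partial D)$. Let $\tau=\inf\{t\ge0:B_t\notin\Psi(D)\}$. We claim that $\sigma_n\to\tau$ a.s.

The cell of a boundary vertex meets $\partial\D$, so the distance from $Y^n_{\sigma_n}$ to $\partial D$ tends to $0$. By~\eqref{eq-close}, $\liminf\sigma_n\ge\tau$.

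For the other bound, fix $u>0$. Consider the event that every path sufficiently close to $B|_{[\tau,\tau+u]}$ contains a closed loop which winds around $B_\tau$. It has positive probability, since $B$ can follow a smooth curve which circles $B_\tau$ and crosses itself transversally. By scaling and Blumenthal's zero-one law, it has probability one. No such loop lies in the simply connected domain $\Psi(D)$, since $B_\tau\notin\Psi(D)$. But $\Psi(Y^n)$ stays in $\Psi(D)$ before time $\sigma_n$. So~\eqref{eq-close} gives $\limsup\sigma_n\le\tau+u$, and the claim follows.

\emph{Step 3: returning to the disk.} We first observe that connected sets $A_m\subset\ol D$ with $\diam\Psi(A_m)\to0$ satisfy $\diam A_m\to0$. Otherwise a Hausdorff limit gives a non-trivial continuum on which $\Psi$ is constant. By injectivity in $D$, it lies in $\partial D$, so it contains a circular arc. By Schwarz reflection $\Psi$ would be constant, which it is not.

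If $z\in\partial\D$, then $\tau=0$, and the observation shows that $Y^n|_{[0,\sigma_n]}$ shrinks to the point $z$. If $z\in\D$, then $Y^n\to\Psi^{-1}(B)$ uniformly on $[0,\tau-u]$ for each small $u>0$. By the observation, $\diam Y^n([\tau-u,\sigma_n])\to0$ as $n\to\infty$ and then $u\to0$. So, by conformal invariance, $Y^n|_{[0,\sigma_n]}$ converges modulo parameterization to Brownian motion from $z$ stopped on leaving $D$.

When this limit avoids $\ol{B_\delta(1)}$, the path $Y^n|_{[0,\sigma_n]}$ is all of $Y^n$ for large $n$. The probability of this event tends to $1$ as $\delta\to0$. This proves~\eqref{eq-goal} for $z\neq1$.

Finally let $z=1$, and fix $\delta>0$. If the walk reaches distance $\delta$ from $1$ before it is stopped, apply the strong Markov property at that step. By the case just proved and compactness, the law of the rest of the path is within $o(1)$ of $P_w$ for some $w$ with $|w-1|\le2\delta$. As $\delta\to0$, these laws converge to $P_1$. This proves~\eqref{eq-goal} for $z=1$.
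\end{proof}

\subsection{Convergence of the Tutte embedding}\label{sec-tutte}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By passing to subsequences, we may assume that the convergence in Theorem~\ref{thm-walk} is almost sure. Fix a realization of the environment. For each boundary vertex $y_j$, choose a boundary time $t_j\in I_{y_j}$, and put $\alpha_j=\vartheta(L_{t_j})$. Then $\alpha_j$ is non-decreasing in $j$, and $\max_j|e^{2\pi i\alpha_j}-\eta(y_j)|\to0$.

Let $y_J$ be the vertex at which the walk first meets $\partial\G^n$. Start the walk from $\mathbf x^n$. Since $\eta(\mathbf x^n)\to0$, Theorem~\ref{thm-walk} shows that $\alpha_J$ converges in law to the uniform distribution on $[0,1]$. We have
\[
\PP[\alpha_J<\alpha_j]\le\mathfrak p(y_j)\le\PP[\alpha_J\le\alpha_j],
\]
so $\max_j|\mathfrak p(y_j)-\alpha_j|\to0$. Thus $\phi^n-\eta\to0$ uniformly on $\partial\G^n$.

Now start the walk from any vertex $x$. By harmonicity, Theorem~\ref{thm-walk} and the martingale property of Brownian motion,
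\[
\phi^n(x)=\E_x[\phi^n(y_J)]=\E_x[\eta(y_J)]+o(1)=\eta(x)+o(1),
\]
uniformly in $x$. This proves the first assertion and part~2. Part~1 follows because $\mu$ is the image of Lebesgue measure on $[0,1]$ under $\eta$. Part~3 follows from Theorem~\ref{thm-walk}, since the two embeddings of the walk differ by at most $\max|\phi^n-\eta|$.
\end{proof}

\section{Moment bound for the cells}\label{sec-moment}

We return to the setting of Section~\ref{sec-identity}. The point of the proof is to charge each edge to its larger cell. Then only neighbors inside a disk of comparable size have to be counted.

\begin{proof}[Proof of Proposition~\ref{prop-moment}]
\emph{Step 1: a pointwise bound.} Let $r=2^{-k}$, and let $z$ be a point hit only once by $\omega$. By (S1), almost every point is of this kind. Let $\beta^+$ and $\beta^-$ be the segments of $\omega$ run forward and backward from $z$ until they reach $\partial B_r(z)$. Define
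\[
\alpha_k(z)=r^{-2}\min_\pm\area(\beta^\pm),\qquad m_k(z)=\min_\pm\mu_h(\beta^\pm),\qquad M_k(z)=\mu_h(B_{9r}(z)),
\]
and put $X_k=M_k/(\alpha_km_k)$.

Charge each term $d_e^2$ of $\Sigma_k$ to a cell $H$ of $e$ with $\diam H=d_e$. Then $2r<\diam H\le4r$ and $H\subset B_4$. Let $z\in H$ be hit only once. Since $\diam H>2r$, the cell $H$ contains $\beta^+$ or $\beta^-$. Hence $\area(H)\ge\alpha_k(z)r^2$ and $\ep\ge m_k(z)$.

The other cell of an edge charged to $H$ meets $H$ and has diameter at most $4r$, so it lies in $B_{9r}(z)$. There are at most $M_k(z)/\ep$ such cells, and each contributes at most two edges. So the total charge of $H$, divided by its area, is at most
\[
\frac{32M_k(z)}{\alpha_k(z)\,\ep}\,\one\{m_k(z)\le\ep\}.
\]
Integrate over $z\in H$ and sum over $H$. With $\varphi(s)=s\,\one\{s\le1\}$, we obtain, for all $(\ep,\theta)$,
\begin{equation}\label{eq-pointwise}
\Sigma_k\le32\int_{B_4}X_k(z)\,\varphi\big(m_k(z)/\ep\big)\,dz .
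\end{equation}

\emph{Step 2: $X_k(z)$ is integrable.} Adding a constant to $h$ does not change $X_k(z)$, so its law depends on neither $z$ nor $r$. To bound its mean we may take $z=0$ and $9r=1$, and normalize the field so that $h_1(0)=0$.

Fix $q\in(1,4/\gamma^2)$ and let $q'$ be the conjugate exponent. By (L2) and~\eqref{eq-scale},
\[
\|\mu_h(\D)\|_{L^q}\le C,\qquad\big\|1/\mu_h(B_\rho(w))\big\|_{L^{q'}}\le C\rho^{-C}\quad\text{whenever }B_\rho(w)\subset\D .
\]
Let $\rho$ be the largest radius such that $\beta^+$ and $\beta^-$ each contain a disk of radius $\rho$. These disks can be chosen as functions of the unparameterized curve, which is independent of $h$. Condition on that curve and apply H\"older's inequality. Since $\alpha_k\ge\rho^2$, we get $\E X_k\le C\,\E[\rho^{-C-2}]$. This is finite by (S2) and time reversal.

Since $\int_0^\infty\varphi(m/\ep)\,d\ep/\ep=1$ for every $m>0$, the bound~\eqref{eq-mom1} now follows from~\eqref{eq-pointwise}.

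\emph{Step 3: summing over scales.} Fix $z\in B_4$, and note that $B_{9r}(z)\subset B_{10}$ for all $k\ge1$. By~\eqref{eq-scale},
\[
m_k(z)=e^{A_k}\,\widetilde m_k,\qquad A_k:=\gamma h_{9r}(z)+\gamma Q\log(9r),
\]
where the pair $(X_k(z),\widetilde m_k)$ is a function of $h^{z,9r}|_\D$ and the rescaled unparameterized curve. By (L2), this pair is independent of $A_k$ and its law does not depend on $k$. Consequently
\[
\sum_{k\ge1}\E\big[X_k(z)\,\varphi(m_k(z)/\ep)\big]\le\E[X_1(z)]\ \sup_{c\in\R}\ \E\sum_{k\ge1}\varphi(e^{A_k-c}).
\]
The sequence $(A_k)$ is a random walk with Gaussian steps of mean $-\gamma Q\log2\ne0$. So its expected number of visits to any interval of length one is at most $C$. Splitting $(-\infty,c]$ into unit intervals bounds the supremum by $C\sum_{i\ge0}e^{-i}$. With~\eqref{eq-pointwise}, this gives~\eqref{eq-mom2}.
\end{proof}

\end{document}
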